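\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\bf Global existence and pathwise uniqueness for the triangular Shigesada--Kawasaki--Teramoto system with multiplicative noise}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the triangular Shigesada--Kawasaki--Teramoto population model, and a wider class of triangular cross-diffusion systems, driven by multiplicative noise of at most linear growth. The noise is white in time. In space it may be white when $d=1$, and it may have a singular covariance of Riesz type in any dimension. Earlier work on the stochastic model gives either local pathwise solutions, or global martingale solutions, without uniqueness, under a detailed balance condition that the triangular model violates. We prove that there is a unique global nonnegative solution on the given probability space and that it is H\"older continuous. This holds in every dimension, with or without self-diffusion, and with no smallness condition on the data or the coefficients.
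\end{abstract}

\section{Introduction}
Let $D\subset\R^d$ be a bounded domain with smooth boundary, and consider two populations whose densities obey
\begin{equation}\label{SKT}
\begin{cases}
\partial_tu=\Delta\big[(d_1+a_{11}u+a_{12}v)u\big]+u(c_1-b_{11}u-b_{12}v)+\sigma_1(u,v)\cdot\dot W,\\
\partial_tv=\Delta\big[(d_2+a_{21}u+a_{22}v)v\big]+v(c_2-b_{21}u-b_{22}v)+\sigma_2(u,v)\cdot\dot W,
\end{cases}
\end{equation}
with no flux through $\partial D$. Here $d_i>0$ and $a_{ij},b_{ij}\ge0$. Without noise, this is the segregation model of Shigesada, Kawasaki and Teramoto (SKT) \cite{SKT}. The coefficients $a_{11},a_{22}$ describe self-diffusion, and $a_{12},a_{21}$ describe cross-diffusion. The model is called \emph{triangular} when $a_{21}=0$, so that the first species avoids the second but not conversely.

The deterministic triangular model has a long history. Amann \cite{Amann} developed the local theory, and Lou, Ni and Wu \cite{LNW} proved global existence for $d=2$. Hoang, Nguyen and Phan \cite{HNP} treated all dimensions when $a_{11}>0$ and $a_{22}=0$. The case without self-diffusion is harder. It was settled for $d\le4$ by Bouton, Desvillettes and Dietert \cite{BDD}; see also \cite{Bertolino}.

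Much less is known in the presence of noise. Kuehn and Neam\c{t}u \cite{KN} constructed \emph{local} pathwise solutions of the stochastic SKT system when the diffusion matrix is positive definite. They expected such solutions to be global for cross-diffusion systems with an entropy structure and multiplicative noise, and left this open \cite[Remark 3.30]{KN}. The global results concern \emph{martingale} solutions, which are built by compactness on a new probability space \cite{DJZ,BHJ}; see \cite{Huber} for a noise modeling particle fluctuations. For equations of the form \eqref{SKT}, the strongest one that we know is due to Braukhoff, Huber and J\"ungel \cite{BHJ}. It requires Hilbert--Schmidt noise, and $d\le2$ if there is no self-diffusion. It also requires detailed balance, $\pi_1a_{12}=\pi_2a_{21}$ with $\pi_i>0$, which excludes $a_{12}>0=a_{21}$. It gives neither uniqueness nor boundedness. To our knowledge, global existence together with pathwise uniqueness for large data has been open for \eqref{SKT} in every dimension as soon as cross-diffusion is present.

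In this paper we settle this problem for the triangular model, for all $a_{11},a_{12},a_{22}\ge0$ and all $d\ge1$. We treat the more general system for $w=(u,v)\in\R_+^m\times\R_+^\ell$,
\begin{equation}\label{sys}
\partial_tw_i=\Delta\big[\mu_i(v)w_i+\kappa_iw_i^2\big]+f_i(w)+\sigma_i(w)\cdot\dot W,\qquad w_i(0)=w_{i0},\qquad 1\le i\le m+\ell,
\end{equation}
with no-flux boundary conditions, in which $\mu_i$ is constant for $i>m$. Our method does not cover the case $a_{12}a_{21}>0$.

We now say what we mean by a solution. Let $\mathcal D=\{\varphi\in C^\infty(\overline D):\partial_\nu\varphi=0\}$. A \emph{solution up to a stopping time} $\tau$ is an adapted nonnegative field $w$, continuous on $[0,\tau]\times\overline D$, such that for all $\varphi\in\mathcal D$ and $t\le\tau$,
\begin{align*}
\langle w_i(t),\varphi\rangle=\langle w_{i0},\varphi\rangle&+\int_0^t\Big(\langle\mu_i(v)w_i+\kappa_iw_i^2,\Delta\varphi\rangle+\langle f_i(w),\varphi\rangle\Big)ds\\
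&+\int_0^t\int_D\varphi\,\sigma_i(w)\cdot W(dy\,ds).
\end{align*}
It is \emph{global} if it is a solution up to every finite time.

Solutions are constructed by truncation. Let $\pi_n$ be the coordinatewise projection onto $[0,n]$. Let $\chi_n:\R\to[0,1]$ be smooth, equal to $1$ on $[0,n]$ and to $0$ outside $[-1,n+1]$. Set $f_{i,n}=f_i\circ\pi_n$, $\sigma_{i,n}=\sigma_i\circ\pi_n$, and
\[
\Phi_{i,n}(v,s)=\int_0^s\Big[\chi_n(\xi)\big(\mu_i(\pi_nv)+2\kappa_i\xi^+\big)+1-\chi_n(\xi)\Big]d\xi .
\]
Then $\partial_s\Phi_{i,n}$ lies between two positive constants, and $\Phi_{i,n}$ is Lipschitz in $v$ uniformly in $s$. Fix $T>0$. We will show that
\begin{equation}\label{trunc}
\partial_tw_i=\Delta\Phi_{i,n}(v,w_i)+f_{i,n}(w)+\sigma_{i,n}(w)\cdot\dot W,\qquad w_i(0)=w_{i0},
\end{equation}
has a unique solution $w_n$ on $[0,T]$, and that $w_n$ solves \eqref{sys} up to
\[
\tau_n=T\wedge\inf\{t:\|w_n(t)\|_\infty\ge n\}.
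\]
Our goal is to prove that $\PP(\tau_n<T)\to0$.

The strategy comes from the work of Milesis and Salins \cite{MS} on semilinear systems with constant diffusion rates. They subtract the stochastic convolution and apply Pierre's duality lemma \cite{Pierre} to the remainder along each path. Duality gives only an upper bound, and the lower bound comes from the nonnegativity of the solution. The resulting estimate is \emph{linear} in the stochastic convolution, so it can be closed in expectation even though the equations are superlinear.

For \eqref{sys} this scheme is circular. The constant in the duality lemma depends on the modulus of continuity of $\mu_i(v)$, and that modulus depends on $u$ through the reaction terms. The $L^2$ duality estimate of Pierre and Schmitt \cite{PS} needs no continuity, but it is too weak in high dimension. We break the circle with a duality lemma in a Morrey norm (Lemma \ref{morrey}), whose constant depends only on the upper and lower bounds of the diffusion rate. The supremum over cylinders is taken outside the expectation. The stochastic convolution then obeys a Volterra inequality in the same norm, and the resulting bound on $u$ is enough to make $v$ H\"older continuous. When there is self-diffusion, we obtain another linear bound by comparison with a large barrier driven by the same stochastic convolution (Lemma \ref{barrier}).

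Several other ingredients are borrowed. Integrating the flux in time and using the H\"older regularity of the resulting potential is a device from the deterministic theory \cite{Kanel,CGV,FMT,BDD}. The perturbation argument in Lemma \ref{L2} is in the spirit of \cite{CDF}. Subtracting a linear stochastic heat equation from a scalar quasilinear one was used for regularity in \cite{DDH}. A different stochastic duality argument, based on backward equations, appears in \cite{LV}.

Section \ref{not} fixes notation and Section \ref{ass} lists the assumptions. Section \ref{aux} contains the auxiliary estimates and the construction of $w_n$. In Section \ref{main} we prove global existence, first for two species and then for the general system.

\section{Notational remarks}\label{not}
We write $Q_t=(0,t)\times D$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(D)$. Vectors carry the maximum norm, except that points of $\R^d$ and noise coefficients carry the Euclidean norm. For $P=(t,x)$ and $P'=(t',x')$, let $\delta(P,P')=|x-x'|+|t-t'|^{1/2}$, and set
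\[
\|h\|_{\alpha,t}=\sup_{\overline Q_t}|h|+\sup_{P\ne P'\in\overline Q_t}\frac{|h(P)-h(P')|}{\delta(P,P')^\alpha}.
\]
For $x\in\R^d$, we use the cylinders $\cC_r(t,x)=(t-r^2,t)\times(\mathbb B_r(x)\cap D)$, where $\mathbb B_r(x)$ is the open ball. We put $R=\operatorname{diam}D+\sqrt T$. In integral norms, functions on $Q_T$ are extended by zero unless stated otherwise. For a random field $h$, $p\ge2$ and $\gamma\in(0,1)$, define
\[
N_t(h)=\|h\|_{L^p(\Omega\times Q_t)},\qquad
M_t(h)=\sup_{s\le t,\ x\in\R^d,\ 0<r\le R}r^{1-\frac d2-\gamma}\,\big\|\,\|h\|_{L^2(\cC_r(s,x))}\big\|_{L^p(\Omega)}.
\]
Both are nondecreasing in $t$, and both are at most $C\sup|h|$.

The equation $\partial_ty=\Delta F+h$, $y(0)=y_0$, always means that
\[
\langle y(t),\varphi\rangle=\langle y_0,\varphi\rangle+\int_0^t\big(\langle F,\Delta\varphi\rangle+\langle h,\varphi\rangle\big)ds\qquad\text{for all }\varphi\in\mathcal D\text{ and a.e. }t.
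\]
For a stopping time $\vartheta$, we write $\one_\vartheta$ for the indicator of $\{t\le\vartheta\}$. A diffusion rate given only up to $\vartheta$ is continued by its value at $\vartheta$, which does not change its H\"older norm. Constants $C$ may depend on $D$, $T$ and the data, but not on $n$.

\section{Assumptions}\label{ass}
\begin{assumption}\label{A1}
The initial datum $w_0$ is deterministic and nonnegative, and belongs to $C^{\alpha_0}(\overline D)$ for some $\alpha_0\in(0,1)$.
\end{assumption}

We call $u=(w_1,\dots,w_m)$ and $v=(w_{m+1},\dots,w_{m+\ell})$ the two \emph{groups} of species.

\begin{assumption}[Diffusion]
For $i\le m$, $\mu_i:\R_+^\ell\to(0,\infty)$ is locally Lipschitz. For $i>m$, $\mu_i$ is a positive constant. Within each group, the constants $\kappa_i$ are either all zero or all positive.
\end{assumption}

\subsection{Assumptions on $f$}
\begin{assumption}[Regularity and quasipositivity]
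Each $f_i:\R_+^{m+\ell}\to\R$ is locally Lipschitz, and $f_i(w)\ge0$ when $w_i=0$.
\end{assumption}

Let $\xi=(\xi_1,\dots,\xi_k)$ be one of the groups, with reactions $b_1,\dots,b_k$. We say that the group is \emph{controlled} with constants $B,q\ge1$ if, for every $i\le k$,
\begin{align}
&b_1+\dots+b_i\le B(1+|\xi|),\quad b_i\le B(1+|\xi|^q)&&\text{when it has no self-diffusion},\label{TMC}\\
&b_i\le B(1+|\xi|)&&\text{when it has self-diffusion}.\label{lin}
\end{align}
The first condition in \eqref{TMC} is the triangular mass control of \cite{Pierre,MS}. For a single species, both \eqref{TMC} and \eqref{lin} reduce to $b_1\le B(1+\xi_1)$.

\begin{assumption}[Growth]
The group $v$ is controlled on all of $\R_+^{m+\ell}$. For each $K$, the group $u$ is controlled on $\{|v|\le K\}$ with constants depending on $K$, and on that set $|f_i(w)|\le B_K(1+|u|)$ for $i>m$.
\end{assumption}

\subsubsection{Examples of reactions $f$}
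\begin{enumerate}
\item System \eqref{SKT} with $a_{21}=0$ is the case $m=\ell=1$, $\mu_1(v)=d_1+a_{12}v$, $\mu_2=d_2$, $\kappa_i=a_{ii}$. The assumptions also hold when $b_{12}<0$, which is a predator--prey model.
\item Take $m=3$, $\ell=1$, $\kappa_i=0$, and
\[
f_1=f_2=-f_3=u_3-vu_1u_2,\qquad f_4=v(1-u_3).
\]
This is a reversible binding reaction whose forward rate and diffusion rates depend on a field $v$ that the product degrades.
\end{enumerate}

\subsection{Assumptions on $\sigma$}
\begin{assumption}
Each $\sigma_i:\R_+^{m+\ell}\to\R^J$ is locally Lipschitz and vanishes when $w_i=0$. For $i>m$, $|\sigma_i(w)|\le B(1+|v|)$. For $i\le m$ and $|v|\le K$, $|\sigma_i(w)|\le B_K(1+|u|)$.
\end{assumption}

\subsection{Assumptions on the noise $\dot W$}
Let $W^j$, $j\ge1$, be independent Brownian motions on a filtered probability space satisfying the usual conditions, and let $e_j\in L^\infty(D;\R^J)$. We set
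\[
\int\!\!\int\phi\cdot W(dy\,ds)=\sum_j\int\langle\phi(s),e_j\rangle\,dW^j(s),\qquad\|\phi\|_\cH^2=\sum_j\langle\phi,e_j\rangle^2 .
\]
\begin{assumption}\label{A6}
There are $\eta\in[0,1)$ and a symmetric Borel measure $\Lambda\ge0$ on $\R^d$ such that $\Lambda(\mathbb B_r(x))\le Cr^{d-2\eta}$ for all $x$ and $r$, and
\[
\|\phi\|_\cH^2\le\int\!\!\int|\phi(y)|\,|\phi(y-z)|\,\Lambda(dz)\,dy,\qquad\phi\in L^2(D;\R^J).
\]
\end{assumption}
Space-time white noise in $d=1$ corresponds to a point mass at $0$ and $\eta=1/2$. Any covariance bounded by $C|x-y|^{-2\eta}$, with $0\le2\eta<\min(2,d)$, corresponds to $\Lambda(dz)=C|z|^{-2\eta}dz$. In that case the $e_j$ are the rescaled eigenfunctions of the covariance operator. They are bounded because a power of that operator maps $L^2$ into $L^\infty$.

\section{Auxiliary results}\label{aux}
\subsection{Estimates on the stochastic convolution}
Let $S(t)$ be the Neumann heat semigroup and $G$ its kernel. With $\Gamma(t,x)=t^{-d/2}e^{-c|x|^2/t}$ and $c>0$ small, the classical bounds \cite{EI} read
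\[
G+t^{1/2}|\nabla_xG|+t|\partial_tG|\le C\,\Gamma(t,x-y),\qquad0<t\le T.
\]
Since $\int G\,dy=1$, they imply $\|S(\cdot)w_0\|_{\alpha,T}\le C\|w_0\|_{C^\alpha}$ for $\alpha\le\alpha_0$. For $P=(t,x)$, set
\[
G_P(s,y)=G(t-s,x,y)\one_{s<t},\qquad\Gamma^\theta_P(s,y)=(t-s)^{-\theta/2}\Gamma(t-s,x-y)\one_{s<t}.
\]
After decreasing $c$, we have for $\theta\in[0,1]$
\begin{equation}\label{incr}
|G_P-G_{P'}|\le C\delta(P,P')^\theta\big(\Gamma_P^\theta+\Gamma_{P'}^\theta\big).
\end{equation}
This follows from the bound on $G$ when $t\vee t'-s\le4\delta(P,P')^2$, and from the mean value theorem otherwise.

Summing over dyadic shells gives $\sup_x\int\Gamma(t,x+z)\Lambda(dz)\le Ct^{-\eta}$. Together with $2\psi(y)\psi(y-z)\le\psi(y)^2+\psi(y-z)^2$ and the symmetry of $\Lambda$, this shows that
\begin{equation}\label{noise}
|\phi|\le\Gamma(t,x-\cdot)\psi\quad\Longrightarrow\quad\|\phi\|_\cH^2\le Ct^{-\eta}\int_D\Gamma(t,x-y)\psi(y)^2dy .
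\end{equation}

For progressively measurable $b$ and $\sigma$, define
\[
I[b](P)=\int_{Q_T}G_P\,b,\qquad Z[\sigma](P)=\int_{Q_T}G_P\,\sigma\cdot W(dy\,ds),
\]
and $\cY[w_0,b,\sigma]=S(\cdot)w_0+I[b]+Z[\sigma]$. This field solves $\partial_tY=\Delta Y+b+\sigma\cdot\dot W$, as one sees by testing with eigenfunctions. Suppose that $\partial_tw=\Delta F+b+\sigma\cdot\dot W$ up to $\vartheta$, and let $Y=\cY[w(0),H\one_\vartheta,\sigma\one_\vartheta]$. The stochastic integrals cancel, so along almost every path
\begin{equation}\label{split}
\partial_t(w-Y)=\Delta(F-Y)+(b-H)\quad\text{on }[0,\vartheta],\qquad(w-Y)(0)=0 .
\end{equation}
We will take either $H=b$ or an upper bound $H\ge b$.

\begin{lemma}\label{holder}
Let $\alpha>0$ and $\alpha+\eta+2(d+2)/p<1$. Then, for $t\le T$,
\[
\E\big\|I[b]+Z[\sigma]\big\|_{\alpha,t}^p\le C\,\E\int_{Q_t}\big(|b|^p+|\sigma|^p\big).
\]
\end{lemma}
\begin{proof}
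We may assume that $b$ and $\sigma$ vanish after time $t$. Choose $\theta$ with $\alpha+\frac{d+2}p<\theta<1-\eta-\frac{d+2}p$, and put $X=I[b]+Z[\sigma]$. By \eqref{incr}, $G_P-G_{P'}$ is a sum of two functions dominated by $C\delta^\theta\Gamma_P^\theta$ and $C\delta^\theta\Gamma^\theta_{P'}$. Use the BDG inequality and \eqref{noise} for $Z$, and the Cauchy--Schwarz inequality for $I$. This gives
\[
\E|X(P)-X(P')|^p\le C\delta(P,P')^{\theta p}\sum_{P''\in\{P,P'\}}\E\Big(\int_{Q_T}\Gamma_{P''}^{2\theta+2\eta}\big(|b|^2+|\sigma|^2\big)\Big)^{p/2}.
\]
Since $\theta+\eta<1-\frac{d+2}p$, the kernel is bounded in $L^{p/(p-2)}(Q_T)$. H\"older's inequality and Kolmogorov's criterion for the metric $\delta$ finish the proof, because $X(0)=0$.
\end{proof}

\begin{lemma}\label{volterra}
Let $p\ge2$, and let $\mathcal N_t$ denote either $N_t$ or $M_t$. Then
\[
\mathcal N_t\big(I[b]+Z[\sigma]\big)^2\le C\int_0^t(t-s)^{-\eta}\big(\mathcal N_s(b)^2+\mathcal N_s(\sigma)^2\big)ds .
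\]
\end{lemma}
\begin{proof}
Let $k(s,y)=s^{-\eta}\Gamma(s,y)\one_{0<s<T}$, and let $A$ be a measurable subset of $\R^{1+d}$. The restriction of $Z[\sigma]$ to $A$ is a stochastic integral with values in $L^2(A)$. The Hilbert space BDG inequality and \eqref{noise} give
\[
\E\|Z[\sigma]\|_{L^2(A)}^p\le C\,\E\Big(\int_Ak*|\sigma|^2\Big)^{p/2}=C\,\E\Big(\int k(P)\|\sigma\|^2_{L^2(A-P)}dP\Big)^{p/2}.
\]
Take $A=(t_0-r^2,t_0)\times\mathbb B_r(x_0)$ with $t_0\le t$. The set $A-(s,y)$ is a cylinder of the same radius with top time $t_0-s$. Minkowski's inequality in $L^{p/2}(\Omega)$ therefore gives
\[
M_t(Z[\sigma])^2\le C\int_0^ts^{-\eta}M_{t-s}(\sigma)^2ds .
\]
For $N_t$, use the scalar inequality $\E|Z[\sigma](P)|^p\le C\E\big(k*|\sigma|^2\big)(P)^{p/2}$ and Minkowski's inequality in $L^{p/2}(\Omega\times Q_t)$. Finally, $|I[b]|^2\le Ck*|b|^2$ pointwise, so the same arguments apply to $I[b]$.
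\end{proof}

We will often use the singular Gronwall lemma \cite[Lemma 7.1.1]{Henry}: if $e\ge0$ is bounded and $e(t)\le c+C\int_0^t(t-s)^{-\eta}e(s)ds$, then $e\le C'c$ on $[0,T]$.

\subsection{Lemmas from the theory of parabolic PDE}
Throughout this subsection, $0<a_0\le a_1$.

\begin{lemma}\label{L2}
Let $\Psi(P,\xi)$ be measurable in $P$ and Lipschitz in $\xi$, with $a_0\le\partial_\xi\Psi\le a_1$ and $\Psi(\cdot,0)\in L^2(Q_T)$. Then $\partial_ty=\Delta\Psi(\cdot,y)$, $y(0)=0$, has a unique solution in $L^2(Q_T)$. If $\tilde y$ corresponds to another such function $\tilde\Psi$, then for all $t\le T$
\begin{equation}\label{stab}
a_0\|y-\tilde y\|_{L^2(Q_t)}\le\|\Psi(\cdot,y)-\tilde\Psi(\cdot,y)\|_{L^2(Q_t)}.
\end{equation}
When $\Psi=a\xi+F$, we write $y=\cL_aF$. In this case $z=\int_0^\cdot(ay+F)ds$ satisfies $\Delta z=y$, $\partial_\nu z=0$, and
\begin{equation}\label{energy}
\|y\|_{L^2(Q_t)}+\|\partial_tz\|_{L^2(Q_t)}+\sup_{s\le t}\|\nabla z(s)\|_{L^2(D)}\le C(a_0,a_1)\|F\|_{L^2(Q_t)}.
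\end{equation}
\end{lemma}
\begin{proof}
In the linear case, the equation says that $z(s)$ is in the domain of the Neumann Laplacian and that $\Delta z=y$. Multiplying $\partial_tz=ay+F$ by $y$ gives
\[
\int_{Q_t}ay^2+\tfrac12\|\nabla z(t)\|^2_{L^2(D)}=-\int_{Q_t}Fy .
\]
This proves $a_0\|y\|_{L^2(Q_t)}\le\|F\|_{L^2(Q_t)}$ and \eqref{energy}. The difference $y-\tilde y$ solves a linear equation, with $a$ a difference quotient of $\tilde\Psi$ and $F=\Psi(\cdot,y)-\tilde\Psi(\cdot,y)$. This gives \eqref{stab} and uniqueness. For the constant coefficient $a_1$, existence follows by eigenfunction expansion. In general, the map $y\mapsto\cL_{a_1}(\Psi(\cdot,y)-a_1y)$ is a contraction with ratio $1-a_0/a_1$, and its fixed point is the solution.
\end{proof}

We recall the classical linear estimates \cite[Chapter IV]{LSU}, \cite{DHP}. Suppose that $a\ge a_0$ and $\|a\|_{\alpha,T}\le A$, with $\alpha\in(0,1)$, and let $2\le p<\infty$. The solution $z$ of $\partial_tz=a\Delta z+F$, $\partial_\nu z=0$, $z(0)=0$ belongs to $W^{2,1}_p$ if $F\in L^p$, and to $C^{2+\alpha,1+\alpha/2}$ if $\|F\|_{\alpha,T}<\infty$. Moreover, for $t\le T$,
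\begin{equation}\label{classical}
\|\cL_aF\|_{L^p(Q_t)}\le C\|F\|_{L^p(Q_t)},\qquad\|\cL_aF\|_{\alpha,t}\le C\|F\|_{\alpha,t},
\end{equation}
where $C$ depends only on $p,\alpha,a_0,A,D,T$.

For $a\equiv1$, the second constant can be taken independent of $T$. To see this on a time window $[k,k+2]$, split $F$ with a smooth cutoff in time into a part supported after $k-2$ and a part supported before $k-1$. The first part is covered by \eqref{classical} on an interval of bounded length. For the second, use that the kernel of $\Delta S(t)$ and its first derivatives decay exponentially for $t\ge1$.

\begin{lemma}\label{comp}
Let $a>0$ be H\"older continuous on $\overline Q_t$, and let $h\le0$ be bounded. If $y\in L^2(Q_t)$ solves $\partial_ty=\Delta(ay)+h$ with $y(0)\le0$, then $y\le0$. Consequently, if $w,Y,F$ are bounded and
\[
\partial_t(w-Y)=\Delta(aw+F-Y)+h,\qquad(w-Y)(0)=0,
\]
then
\begin{equation}\label{onesided}
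w\le Y+\cL_a\big((a-1)Y+F\big).
\end{equation}
\end{lemma}
\begin{proof}
Given a smooth $\psi\ge0$, solve $\partial_s\varphi+a\Delta\varphi=-\psi$, $\partial_\nu\varphi=0$, $\varphi(t)=0$. By the maximum principle, $\varphi\ge0$. Approximation by finite eigenfunction expansions shows that $\varphi$ is an admissible test function, so
\[
\int_{Q_t}y\psi=\langle y(0),\varphi(0)\rangle+\int_{Q_t}h\varphi\le0 .
\]
For \eqref{onesided}, apply this to the difference of the two sides.
\end{proof}

We also need the Krylov--Safonov and De Giorgi--Nash--Moser estimates \cite{KS}, \cite[Chapters VI and VII]{Lieberman}, in the following form. There are $\beta,\rho_0\in(0,1)$ and $C$, depending only on $a_0,a_1,D$, with this property. Let $a$ be measurable with values in $[a_0,a_1]$, let $x_0\in\overline D$ and $\rho\le\rho_0$, and write $\cC_\rho=\cC_\rho(t_0,x_0)$. Let $\zeta$ be either a $W^{2,1}_{d+1}$ solution of $\partial_t\zeta=a\Delta\zeta$ or a weak solution of $\partial_t\zeta=\operatorname{div}(a\nabla\zeta)$ in $\cC_\rho$, with the Neumann condition on $\partial D$. Then, for every constant $c$ and $r\le\rho/12$,
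\begin{equation}\label{osc}
\operatorname*{osc}_{\cC_r}\zeta\le C(r/\rho)^\beta\rho^{-\frac d2-1}\|\zeta-c\|_{L^2(\cC_\rho)}.
\end{equation}
The boundary case reduces to the interior case by even reflection along the normals to $\partial D$. The reflected function solves a uniformly parabolic equation of the same type with bounded coefficients. From now on $\beta=\beta(a_0,a_1)$ denotes this exponent.

\begin{lemma}\label{cacc}
Let $a$ be measurable with values in $[a_0,a_1]$. Let $z\in W_2^{2,1}(\cC_{2r})$ solve $\partial_tz=a\Delta z$ with the Neumann condition on $\partial D$. Then, for every constant $c$,
\[
r^2\|\Delta z\|_{L^2(\cC_r)}+r\|\nabla z\|_{L^2(\cC_r)}\le C\|z-c\|_{L^2(\cC_{2r})}.
\]
\end{lemma}
\begin{proof}
Take a cutoff $\chi$ that equals $1$ on $\cC_r$, vanishes near the bottom and the spherical side of $\cC_{2r}$, and satisfies $|\nabla\chi|^2+|\partial_t\chi|\le Cr^{-2}$. Put
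\[
X_2=\|\chi^2\Delta z\|_{L^2},\qquad X_1=\|\chi\nabla z\|_{L^2},\qquad X_0=\|z-c\|_{L^2(\cC_{2r})}.
\]
Multiply the equation by $\chi^4\Delta z$, integrate by parts, and drop the nonpositive term at the top time. We obtain
\[
a_0X_2^2\le2\int\chi^3\partial_t\chi|\nabla z|^2-4\int\chi^3a\,\Delta z\,\nabla\chi\cdot\nabla z\le Cr^{-2}X_1^2+Cr^{-1}X_1X_2 .
\]
Hence $X_2\le Cr^{-1}X_1$. A second integration by parts gives $X_1^2\le X_2X_0+Cr^{-1}X_1X_0$, and so $X_1\le Cr^{-1}X_0$.
\end{proof}

The next lemma is the duality estimate that replaces the one used in \cite{MS}.

\begin{lemma}\label{morrey}
Let $a$ be a random field with H\"older continuous paths and values in $[a_0,a_1]$, and let $F$ have bounded paths. Take $\gamma=\beta/2$ in the definition of $M_t$. Then
\[
M_t(\cL_aF)\le CM_t(F),\qquad t\le T,
\]
where $C$ depends only on $a_0,a_1,D,T$.
\end{lemma}
\begin{proof}
Fix a path, $t_0\le t$, $x_0\in\overline D$ and $r\le2R$. All cylinders are centered at $(t_0,x_0)$. We claim that, for $r\le\rho\le2R$,
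\begin{equation}\label{far}
F=0\text{ in }\cC_\rho\quad\Longrightarrow\quad\|\cL_aF\|_{L^2(\cC_r)}\le C(r/\rho)^{\frac d2-1+\beta}\|F\|_{L^2(Q_{t_0})}.
\end{equation}
At the cost of a constant we may assume $\rho\le\rho_0$ and $24r\le\rho$, since \eqref{energy} covers the case in which $r$ and $\rho$ are comparable.

Let $z$ be the potential from Lemma \ref{L2}, extended by zero to negative times. It belongs to $W^{2,1}_{d+1}$ and solves $\partial_tz=a\Delta z$ in $\cC_\rho$. Let $c(s)$ be the mean of $z(s)$ over $\mathbb B_\rho(x_0)\cap D$. Extending $z(s)$ to $\R^d$ and using Poincar\'e's inequality on the ball, we get
\[
\|z(s)-c(s)\|_{L^2(\mathbb B_\rho(x_0)\cap D)}\le C\rho\|\nabla z(s)\|_{L^2(D)}.
\]
For $t_0-\rho^2<s<t_0$, we also have
\[
\|c(s)-c(t_0)\|_{L^2(\mathbb B_\rho(x_0)\cap D)}\le\rho\|\partial_tz\|_{L^2(Q_{t_0})}.
\]
By \eqref{energy}, $\|z-c(t_0)\|_{L^2(\cC_\rho)}\le C\rho^2\|F\|_{L^2(Q_{t_0})}$. Lemma \ref{cacc} and \eqref{osc} now give
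\[
\|\Delta z\|_{L^2(\cC_r)}\le Cr^{\frac d2-1}\operatorname*{osc}_{\cC_{2r}}z\le Cr^{\frac d2-1}(r/\rho)^\beta\rho^{1-\frac d2}\|F\|_{L^2(Q_{t_0})},
\]
which is \eqref{far}.

For general $F$, let $k_0\ge0$ be the least integer with $2^{k_0}r\ge R$. On $Q_{t_0}$, split $F$ into its restrictions to $\cC_r$ and to the shells $\cC_{2^kr}\setminus\cC_{2^{k-1}r}$, $1\le k\le k_0$. Use \eqref{energy} for the first piece and \eqref{far} for the others:
\[
\|\cL_aF\|_{L^2(\cC_r)}\le C\sum_{k=0}^{k_0}2^{-k(\frac d2-1+\beta)}\|F\|_{L^2(\cC_{2^kr})}.
\]
The weights are deterministic, so we may take $L^p(\Omega)$ norms term by term. A cylinder of radius in $(R,2R]$ is covered by boundedly many cylinders of radius $R$ with no later top time. We obtain the bound
\[
Cr^{\frac d2-1+\gamma}M_t(F)\sum_{k\ge0}2^{-k(\beta-\gamma)}.
\]
Finally, any nonempty cylinder of radius $r\le R$ lies in one of radius $2r$ centered in $\overline D$.
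\end{proof}

The last two lemmas of this subsection deal with fluxes that are nonlinear in the unknown. The first is proved by Campanato's method, with \eqref{stab} in place of an energy estimate.

\begin{lemma}\label{camp}
Let $0<\alpha<\beta$. Suppose that $\Phi(P,0)=0$, that $a_0\le\partial_s\Phi\le a_1$, and that $|\Phi(P,s)-\Phi(P',s)|\le A\,\delta(P,P')^\alpha$ for all $s$. If $w\in L^2(Q_t)$ solves
\[
\partial_t(w-Y)=\Delta\big(\Phi(\cdot,w)-Y\big),\qquad(w-Y)(0)=0,
\]
then $\|w\|_{\alpha,t}\le C(A+\|Y\|_{\alpha,t})$, where $C$ depends only on $\alpha,a_0,a_1,D,T$.
\end{lemma}
\begin{proof}
Continue $\Phi$ and $Y$ outside $[0,t]$ by their values at the endpoints. By Lemma \ref{L2}, we may assume $t=T$. Put $L=A+\|Y\|_{\alpha,T}$ and $y=w-Y$, with $y=0$ at negative times. Define
\[
\Psi(P,\xi)=\Phi(P,\xi+Y(P))-\Phi(P,Y(P)),\qquad F(P)=\big(\Phi(P,Y(P))-Y(P)\big)\one_{t>0}.
\]
Then $\partial_ty=\Delta(\Psi(\cdot,y)+F)$ on $(-1,T)\times D$, and $\|y\|_{L^2}\le CL$ by \eqref{stab}.

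Fix $P_0=(t_0,x_0)\in\overline Q_T$ and $\rho\le\rho_0$. Let $\tilde y$ solve the same problem, except that on $\cC_\rho=\cC_\rho(P_0)$ the flux is replaced by $\Psi(P_0,\xi)+F(t,x_0)$. The two fluxes differ by at most $CL\rho^\alpha\one_{\cC_\rho}$. By \eqref{stab},
\begin{equation}\label{close}
\|y-\tilde y\|_{L^2(\cC_\rho)}\le CL\rho^{\frac d2+1+\alpha}.
\end{equation}

Let $\tilde z$ be the time integral of the modified flux, evaluated at $\tilde y$, minus the time integral of $F(\cdot,x_0)$. Then $\Delta\tilde z=\tilde y$, $\partial_\nu\tilde z=0$, and $\partial_t\tilde z=\Psi(P_0,\Delta\tilde z)$ in $\cC_\rho$. Its backward difference quotients in time are bounded in $L^2$ and satisfy the hypotheses of Lemma \ref{cacc} in $\cC_{\rho/2}$. Hence $\nabla\partial_t\tilde z\in L^2(\cC_{\rho/4})$. Since $\Psi(P_0,\cdot)$ is bi-Lipschitz, $\nabla\tilde y\in L^2(\cC_{\rho/4})$. Thus $\tilde y$ is a weak solution of $\partial_t\tilde y=\operatorname{div}(a\nabla\tilde y)$ there, with $a_0\le a\le a_1$ and the Neumann condition.

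Let $\omega(r)=\inf_c\|y-c\|_{L^2(\cC_r)}$. By \eqref{osc} and \eqref{close},
\[
\omega(r)\le C(r/\rho)^{\frac d2+1+\beta}\omega(\rho)+CL\rho^{\frac d2+1+\alpha},\qquad r\le\rho\le\rho_0 .
\]
For $r>\rho/48$ this holds simply because $\omega$ is nondecreasing. Since $\alpha<\beta$, the iteration lemma \cite[Chapter III, Lemma 2.1]{Giaquinta} gives $\omega(r)\le CLr^{\frac d2+1+\alpha}$. This is uniform in $P_0$, and it is trivial for $t_0\le0$. The parabolic Campanato characterization of H\"older spaces \cite{DaPrato} completes the proof.
\end{proof}

\begin{lemma}\label{barrier}
Let $\kappa>0$ and $\alpha\in(0,1)$. Let $a\ge0$ and $w\ge0$ be H\"older continuous on $\overline Q_t$, and let $h\le0$ be bounded. Suppose that
\[
\partial_t(w-Y)=\Delta(aw+\kappa w^2-Y)+h,\qquad(w-Y)(0)=0 .
\]
Then $\sup_{Q_t}w\le C(1+\|Y\|_{\alpha,t}+\|a\|_{\alpha,t})$, where $C$ depends only on $\kappa,\alpha,D$.
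\end{lemma}
\begin{proof}
Let $L=\|Y\|_{\alpha,t}+\|a\|_{\alpha,t}$, which we may assume finite. Put $K=C_1(1+L)$ and $\lambda=2\kappa K$, where $C_1\ge1/(2\kappa)$ will be chosen large. Let $\|\cdot\|_*$ be the $\alpha$-H\"older norm on $\overline Q_t$ after time has been multiplied by $\lambda$. It is submultiplicative, and $\|\cdot\|_*\le\|\cdot\|_{\alpha,t}$ because $\lambda\ge1$. By scaling and the time-independent form of \eqref{classical},
\[
\|\cL_\lambda F\|_*\le C_0\lambda^{-1}\|F\|_*,\qquad C_0=C_0(\alpha,D).
\]
Consider the map
\[
\mathcal T(y)=\cL_\lambda\Big((\lambda-1)Y+\kappa(Y+y)^2+a(K+Y+y)\Big)
\]
on the ball $\|y\|_*\le C_2L$, where $C_2=C_0(2+\frac1{2\kappa})$. On this ball,
\begin{align*}
\|\mathcal T(y)\|_*&\le C_0L\Big(1+\frac1{2\kappa}+\frac{(1+C_2)^2}{2C_1}+\frac{1+C_2}{2\kappa C_1}\Big),\\
\|\mathcal T(y)-\mathcal T(y')\|_*&\le C_0\frac{2\kappa(1+C_2)+1}{2\kappa C_1}\|y-y'\|_* .
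\end{align*}
Choose $C_1\ge2(1+C_2)$ so large that $\mathcal T$ is a contraction of the ball into itself, and let $y$ be its fixed point. Then $\bar w=K+Y+y$ takes values in $[K/2,3K/2]$. Expanding the square, and using that constants have zero Laplacian, we find
\[
\partial_t(\bar w-Y)=\Delta(a\bar w+\kappa\bar w^2-Y),\qquad(\bar w-Y)(0)=K .
\]
Thus $e=w-\bar w$ solves $\partial_te=\Delta(\bar ae)+h$ with $e(0)=-K$, where $\bar a=a+\kappa(w+\bar w)$ is positive and H\"older continuous. Lemma \ref{comp} gives $w\le\bar w\le3K/2$.
\end{proof}

\subsection{Nonnegativity and the truncated solution}
\begin{lemma}\label{pos}
Let $a,c,g,h$ be bounded, progressively measurable fields, with $a\ge a_0>0$, $a$ continuous in $x$, and $h\ge0$. Let $w\in L^2(\Omega\times Q_T)$ be progressively measurable and solve
\[
\partial_tw=\Delta(aw)+cw+h+wg\cdot\dot W,
\]
with a bounded initial datum $w(0)\ge0$. Then $w\ge0$.
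\end{lemma}
\begin{proof}
Let $a_k(t)=S(1/k)a(t)$. It has the same upper and lower bounds as $a$, has a bounded gradient, and converges to $a$ pointwise. Let $W_k$ be the noise built from $e_1,\dots,e_k$. The equation with $a_k$ and $W_k$ in place of $a$ and $W$ is a linear coercive equation in divergence form. It has a variational solution $w^k$ with values in $L^2(0,T;H^1(D))$ \cite{KR}. It\^o's formula for the negative part \cite{Krylov} gives
\[
\E\|w^k(t)^-\|_{L^2}^2\le C_k\int_0^t\E\|w^k(s)^-\|^2_{L^2}ds,
\]
so $w^k\ge0$.

Let $y=w^k-w$ and $Y=I[cy]+Z_k[yg]-Z_k'[wg]$, where $Z_k$ and $Z_k'$ are the convolutions against $W_k$ and $W-W_k$. As in \eqref{split},
\[
y=Y+\cL_{a_k}\big((a_k-1)Y+(a_k-a)w\big).
\]
The noise $W_k$ satisfies Assumption \ref{A6} with the same constants as $W$. By \eqref{energy} and Lemma \ref{volterra} with $p=2$,
\[
N_t(y)^2\le C\int_0^t(t-s)^{-\eta}N_s(y)^2ds+CN_T\big((a_k-a)w\big)^2+CN_T\big(Z_k'[wg]\big)^2,
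\]
with $C$ independent of $k$. The second term tends to zero by dominated convergence. The third is the tail of a convergent series, by It\^o's isometry. Gronwall's lemma gives $w^k\to w$ in $L^2(\Omega\times Q_T)$.
\end{proof}

\begin{proposition}\label{local}
Let $n>\|w_0\|_\infty$. System \eqref{trunc} has a unique progressively measurable solution $w_n\in L^2(\Omega\times Q_T)$. It is nonnegative, has H\"older continuous paths, and solves \eqref{sys} up to $\tau_n$. Every solution of \eqref{sys} up to a stopping time $\tau\le T$ agrees with $w_n$ on $[0,\tau\wedge\tau_n]$. In particular, $\tau_n\le\tau_{n+1}$.
\end{proposition}
\begin{proof}
Given a progressively measurable $w\in L^2(\Omega\times Q_T)$, put $Y_i=\cY[w_{i0},f_{i,n}(w),\sigma_{i,n}(w)]$. Use Lemma \ref{L2} along each path to define $w'=(u',v')$ by
\[
\partial_t(w_i'-Y_i)=\Delta\big(\Phi_{i,n}(v',w_i')-Y_i\big),\qquad(w_i'-Y_i)(0)=0 .
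\]
We solve first for $i>m$, where $\Phi_{i,n}$ does not depend on its first argument, and then for $i\le m$. The coefficients in $Y_i$ are bounded, so $Y_i$ is H\"older continuous by Lemma \ref{holder}. By Lemma \ref{camp}, so is $v'$, and then so is $u'$. Estimate \eqref{stab} shows that $w'|_{Q_t}$ depends continuously on $Y|_{Q_t}$, so $w'$ is adapted. By \eqref{split}, the solutions of \eqref{trunc} are exactly the fixed points of $w\mapsto w'$.

For two inputs $w$ and $\tilde w$, estimate \eqref{stab} gives
\begin{align*}
\|v'-\tilde v'\|_{L^2(Q_t)}&\le C_n\|Y-\tilde Y\|_{L^2(Q_t)},\\
\|u'-\tilde u'\|_{L^2(Q_t)}&\le C_n\big(\|Y-\tilde Y\|_{L^2(Q_t)}+\|v'-\tilde v'\|_{L^2(Q_t)}\big).
\end{align*}
Lemma \ref{volterra} with $p=2$ then yields
\begin{equation}\label{picard}
N_t(w'-\tilde w')^2\le C_n\int_0^t(t-s)^{-\eta}N_s(w-\tilde w)^2ds .
\end{equation}
Hence some iterate of the map is a contraction, and there is a unique fixed point $w_n$.

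To prove nonnegativity, fix $i$ and drop the subscript $n$ from the solution. Write
\[
\Phi_{i,n}(v,w_i)=aw_i,\qquad a=\int_0^1\partial_s\Phi_{i,n}(v,\theta w_i)\,d\theta .
\]
Let $h\ge0$ be the value of $f_{i,n}$ at $w$ with its $i$th coordinate replaced by $0$. By Lipschitz continuity, $f_{i,n}(w)=cw_i+h$ and $\sigma_{i,n}(w)=w_ig$ with $c$ and $g$ bounded. Lemma \ref{pos} gives $w_i\ge0$. Since the truncations have no effect on $[0,n]^{m+\ell}$, $w_n$ solves \eqref{sys} up to $\tau_n$.

Finally, let $w$ solve \eqref{sys} up to $\tau$. Let $\vartheta$ be the minimum of $\tau$, $\tau_n$ and the first time at which $\|w(t)\|_\infty\ge n$. Both $w$ and $w_n$ solve \eqref{trunc} up to $\vartheta$. The proof of \eqref{picard} applies with $(w-w_n)\one_\vartheta$ on both sides, so $w=w_n$ on $[0,\vartheta]$. By continuity, $\vartheta=\tau\wedge\tau_n$.
\end{proof}

\section{Main results}\label{main}
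We write $(u,v)$ for $w_n$. Given $K>\|w_0\|_\infty$ and $n>K$, set
\[
\vartheta_{n,K}=\tau_n\wedge\inf\{t:\|v(t)\|_\infty\ge K\}.
\]
We begin with two estimates that hold for any number of species. Their constants and exponents may depend on $K$, but not on $n$.

\begin{lemma}\label{umorrey}
Suppose that $\kappa_1=\dots=\kappa_m=0$. There is $\gamma=\gamma(K)>0$ such that, for every $p\ge2$,
\[
\sup_{n>K}M_T\big(u\one_{\vartheta_{n,K}}\big)<\infty .
\]
\end{lemma}
\begin{proof}
Write $\vartheta=\vartheta_{n,K}$, and let $[a_0,a_1]\subset(0,\infty)$ contain the values of $\mu_1,\dots,\mu_m$ on $\{|v|\le K\}$. Take $\gamma=\beta(a_0,a_1)/2$. Put
\[
U=\sum_{i\le m}u_i,\qquad a=\frac{\mu_1(v)+\sum_{i\le m}\mu_i(v)u_i}{1+U},\qquad F=a-\mu_1(v).
\]
Up to $\vartheta$, the field $a$ is H\"older continuous with values in $[a_0,a_1]$. Also $|F|\le a_1$ and $\sum_{i\le m}\mu_i(v)u_i=aU+F$. By \eqref{TMC}, $\sum_{i\le m}f_i\le H:=B_K(1+U)$. Let
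\[
Y=\cY\Big[U(0),\,H\one_\vartheta,\,\sum_{i\le m}\sigma_i(w_n)\one_\vartheta\Big].
\]
Nonnegativity, \eqref{split} and \eqref{onesided} give the two-sided bound
\[
0\le U\le Y+\cL_a\big((a-1)Y+F\one_\vartheta\big)\qquad\text{on }Q_\vartheta .
\]
By Lemma \ref{morrey}, $M_t(U\one_\vartheta)\le C(1+M_t(Y))$. Lemma \ref{volterra} and the linear growth of $H$ and $\sigma_i$ now give
\[
M_t(U\one_\vartheta)^2\le C+C\int_0^t(t-s)^{-\eta}M_s(U\one_\vartheta)^2ds .
\]
The left side is bounded in $t$ because $U\one_\vartheta\le mn$. Gronwall's lemma gives a bound independent of $n$.
\end{proof}

\begin{lemma}\label{vholder}
Write $\vartheta=\vartheta_{n,K}$. There is $\alpha=\alpha(K)\in(0,\min(\alpha_0,1-\eta))$ such that, for all sufficiently large $p$,
\begin{equation}\label{va}
\E\|v\|_{\alpha,t\wedge\vartheta}^p\le C\Big(1+\int_0^t\E\sup_{Q_{s\wedge\vartheta}}|u|^p\,ds\Big),\qquad t\le T .
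\end{equation}
If $\kappa_1=\dots=\kappa_m=0$, then moreover
\begin{equation}\label{vb}
\E\|v\|^p_{\alpha,\vartheta}\le C .
\end{equation}
\end{lemma}
\begin{proof}
Fix $i>m$, and put $b=f_i(w_n)\one_\vartheta$ and $Y=\cY[w_{i0},b,\sigma_i(w_n)\one_\vartheta]$. Up to $\vartheta$, the flux of this species coincides with its truncation $\Phi_{i,K}$ at level $K$, whose ellipticity constants do not depend on $n$. By \eqref{split} and Lemma \ref{camp} with $A=0$, for all small $\alpha$,
\[
\|w_{i,n}\|_{\alpha,t\wedge\vartheta}\le C\|Y\|_{\alpha,t}.
\]
We have $|b|\le B_K(1+|u|\one_\vartheta)$ and $|\sigma_i|\one_\vartheta\le B(1+K)$. Thus \eqref{va} follows from Lemma \ref{holder}.

For \eqref{vb}, the initial and stochastic parts of $Y$ are bounded as before, and it remains to estimate $I[b]$. Lemma \ref{umorrey} gives $M_T(b)\le C$. Let $\theta=\gamma/2$ and $r_k=2^{-k}R$. For $P\in\overline Q_T$, the shells $\cC_{r_k}(P)\setminus\cC_{r_{k+1}}(P)$, $k\ge0$, cover the part of $Q_T$ on which $\Gamma_P^\theta\neq0$. On the $k$th shell, $\Gamma_P^\theta\le Cr_k^{-d-\theta}$. By the Cauchy--Schwarz inequality on each shell,
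\[
\Big\|\int_{Q_T}\Gamma_P^\theta|b|\Big\|_{L^p(\Omega)}\le C\sum_{k\ge0}r_k^{-d-\theta}\,r_k^{\frac d2+1}\,r_k^{\frac d2-1+\gamma}M_T(b)\le C\sum_{k\ge0}r_k^{\gamma-\theta}\le C .
\]
By \eqref{incr}, $\|I[b](P)-I[b](P')\|_{L^p(\Omega)}\le C\delta(P,P')^\theta$. Kolmogorov's criterion gives $\E\|I[b]\|_{\alpha,T}^p\le C$ for $\alpha<\theta-(d+2)/p$. We decrease $\alpha$, if necessary, so that $\alpha<\theta$.
\end{proof}

\subsection{Global existence for the two-species system}
The next lemma will be applied once to each species.

\begin{lemma}\label{one}
Let $\alpha\le\alpha_0$ and $p$ be as in Lemma \ref{holder}, and let $\vartheta\le T$ be a stopping time. Let $\xi\ge0$ be a bounded adapted field with H\"older continuous paths and deterministic initial value in $C^{\alpha_0}(\overline D)$. Suppose that, up to $\vartheta$,
\[
\partial_t\xi=\Delta(a\xi+\kappa\xi^2)+b+\sigma\cdot\dot W,
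\]
where $b$ is bounded, $b\le B(1+\xi)$ and $|\sigma|\le B(1+\xi)$. Put $e(t)=\E\sup_{Q_{t\wedge\vartheta}}|\xi|^p$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\kappa=0$, $a\ge a_0>0$, and $\|a\|_{\alpha,\vartheta}\le A$ almost surely;
\item[(ii)] $\kappa>0$, $a\ge0$, and $\E\|a\|^p_{\alpha,t\wedge\vartheta}\le A\big(1+\int_0^te(s)ds\big)$ for all $t\le T$.
\end{enumerate}
Then $e(T)\le C$, where $C$ does not depend on $\vartheta$ or on the assumed bounds for $\xi$ and $|b|$.
\end{lemma}
\begin{proof}
Let $Y=\cY[\xi(0),B(1+\xi)\one_\vartheta,\sigma\one_\vartheta]$, so that \eqref{split} holds with a nonpositive source. Use \eqref{onesided} and \eqref{classical} in case (i), and Lemma \ref{barrier} in case (ii). Since $\xi\ge0$, both give
\[
\sup_{Q_{t\wedge\vartheta}}|\xi|\le C\big(1+\|Y\|_{\alpha,t}+\|a\|_{\alpha,t\wedge\vartheta}\big).
\]
By Lemma \ref{holder}, $e(t)\le C+C\int_0^te(s)ds$, and Gronwall's lemma concludes the proof.
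\end{proof}

\begin{theorem}\label{thm2}
Let $m=\ell=1$, let $d\ge1$, and let Assumptions \ref{A1}--\ref{A6} hold. Then \eqref{sys} has a global solution. Almost surely, it is H\"older continuous on $[0,T]\times\overline D$ for every $T$. Any solution up to a stopping time agrees with it up to that time.

In particular, these conclusions hold for the SKT system \eqref{SKT} with $a_{21}=0$, for all $d_1,d_2>0$, $c_1,c_2\in\R$ and $a_{11},a_{12},a_{22},b_{ij}\ge0$.
\end{theorem}
\begin{proof}
Fix $T$ and $\varepsilon>0$.

\emph{Step 1: a bound on $v$.} The diffusion rate $\mu_2$ is constant, and the bounds $f_2\le B(1+v)$ and $|\sigma_2|\le B(1+v)$ hold uniformly in $u$. Lemma \ref{one}, applied to $v$ up to $\tau_n$, gives $\E\sup_{Q_{\tau_n}}|v|^p\le C$ for large $p$. Hence there is $K>\|w_0\|_\infty$ such that
\[
\PP\Big(\sup_{Q_{\tau_n}}|v|\ge K\Big)\le\varepsilon\qquad\text{for all }n>K .
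\]
Let $\vartheta=\vartheta_{n,K}$, and take $\alpha$ and $p$ from Lemma \ref{vholder}, with $p$ large enough for Lemma \ref{holder}. On $\{|v|\le K\}$, the function $\mu_1$ is Lipschitz and bounded below by a positive constant.

\emph{Step 2: a bound on $u$.} We find a stopping time $\vartheta'\le\vartheta$ such that
\begin{equation}\label{ubound}
\PP(\vartheta'<\vartheta)\le\varepsilon,\qquad\E\sup_{Q_{\vartheta'}}|u|^p\le C_\varepsilon,
\end{equation}
with $C_\varepsilon$ independent of $n$.

If $\kappa_1>0$, then \eqref{va} shows that $a=\mu_1(v)$ satisfies hypothesis (ii) of Lemma \ref{one} with $\xi=u$. So \eqref{ubound} holds with $\vartheta'=\vartheta$.

If $\kappa_1=0$, then by \eqref{vb} there is $A>\|v\|_{\alpha/2,0}$, independent of $n$, such that $\PP(\|v\|_{\alpha/2,\vartheta}\ge A)\le\varepsilon$. Since $\|v\|_{\alpha,\vartheta}<\infty$, the adapted process $t\mapsto\|v\|_{\alpha/2,t\wedge\vartheta}$ is continuous. Let $\vartheta'$ be the minimum of $\vartheta$ and the first time this process reaches $A$. Up to $\vartheta'$, hypothesis (i) of Lemma \ref{one} holds with exponent $\alpha/2$, and \eqref{ubound} follows.

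\emph{Step 3: conclusion.} Outside an event of probability $2\varepsilon$, we have $\vartheta'=\tau_n$ and $\sup_{Q_{\tau_n}}|v|<K<n$. If in addition $\tau_n<T$, then $\|u(\vartheta')\|_\infty=n$. By \eqref{ubound} and Markov's inequality,
\[
\PP(\tau_n<T)\le2\varepsilon+C_\varepsilon n^{-p}.
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\PP(\tau_n<T)\to0$. Since $\tau_n$ is nondecreasing, almost surely $\tau_n=T$ for all large $n$. By Proposition \ref{local}, setting $w=w_n$ on $[0,\tau_n]$ defines a H\"older continuous solution on $[0,T]$ with the stated uniqueness property. Uniqueness also shows that the solutions for different $T$ are consistent.
\end{proof}

\subsection{Global existence for the $(m+\ell)$-species system}
\begin{theorem}
Let $m,\ell,d\ge1$, and let Assumptions \ref{A1}--\ref{A6} hold. Then \eqref{sys} has a global solution. Almost surely, it is H\"older continuous on $[0,T]\times\overline D$ for every $T$. Any solution up to a stopping time agrees with it up to that time.
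\end{theorem}
\begin{proof}
The proof of Theorem \ref{thm2} used $m=\ell=1$ only through Lemma \ref{one}. It therefore suffices to prove that lemma for a controlled group $\xi=(\xi_1,\dots,\xi_k)$ with reactions $b_i$ and noise coefficients $|\sigma_i|\le B(1+|\xi|)$. We assume that its diffusion rates $a^i$ all satisfy (i) or all satisfy (ii).

In case (ii), condition \eqref{lin} allows us to apply Lemma \ref{barrier} to each component, with $Y_i=\cY[\xi_i(0),B(1+|\xi|)\one_\vartheta,\sigma_i\one_\vartheta]$. Summing over $i$ and using Lemma \ref{holder} gives the same Gronwall inequality as before.

In case (i), we follow the induction in \cite{Pierre,MS}. Put $U_0=0$ and $U_i=\xi_1+\dots+\xi_i$. The flux in the equation for $U_i$ is $a^iU_i+F_i$, where
\[
F_i=\sum_{j<i}(a^j-a^i)\xi_j,\qquad|F_i|\le2AU_{i-1}.
\]
Let $Y_i=\cY[U_i(0),B(1+|\xi|)\one_\vartheta,\sum_{j\le i}\sigma_j\one_\vartheta]$. By \eqref{TMC}, \eqref{split} and \eqref{onesided},
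\[
0\le U_i\le Y_i+\cL_{a^i}\big((a^i-1)Y_i+F_i\one_\vartheta\big)\qquad\text{on }Q_\vartheta .
\]
For every $p\ge2$, the $L^p$ estimate in \eqref{classical} gives
\[
N_t(U_i\one_\vartheta)\le C\big(N_t(Y_i)+N_t(U_{i-1}\one_\vartheta)\big).
\]
By induction on $i$ and Lemma \ref{volterra},
\[
N_t(U_k\one_\vartheta)^2\le C\sum_{i\le k}N_t(Y_i)^2\le C+C\int_0^t(t-s)^{-\eta}N_s(U_k\one_\vartheta)^2ds .
\]
Hence $\E\int_{Q_\vartheta}|\xi|^p\le C_p$ for every $p\ge2$.

Now let $Y_i'=\cY[\xi_i(0),B(1+|\xi|^q)\one_\vartheta,\sigma_i\one_\vartheta]$. Lemma \ref{holder} and the moment bounds just obtained give $\E\|Y_i'\|_{\alpha,T}^p\le C$. The second condition in \eqref{TMC} and \eqref{onesided} give
\[
0\le\xi_i\le Y_i'+\cL_{a^i}\big((a^i-1)Y_i'\big)\qquad\text{on }Q_\vartheta .
\]
The H\"older estimate in \eqref{classical} then yields $\E\sup_{Q_\vartheta}|\xi|^p\le C$, as required.
\end{proof}

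\begin{remark}
The bounds on $u$ hold up to stopping times that control $v$. They give almost sure global existence, but we do not claim that $\sup_{Q_T}|u|$ has finite moments.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Amann} H. Amann, Dynamic theory of quasilinear parabolic systems III. Global existence, \emph{Math. Z.} 202 (1989).
\bibitem{Bertolino} A. Bertolino, Refined blow-up criteria and global solutions for triangular cross-diffusion systems, arXiv:2607.01857.
\bibitem{BDD} H. Bouton, L. Desvillettes and H. Dietert, Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, arXiv:2503.08186.
\bibitem{BHJ} M. Braukhoff, F. Huber and A. J\"ungel, Global martingale solutions for stochastic Shigesada--Kawasaki--Teramoto population models, arXiv:2202.12602.
\bibitem{CDF} J. A. Ca\~nizo, L. Desvillettes and K. Fellner, Improved duality estimates and applications to reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 39 (2014).
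\bibitem{CGV} M. C. Caputo, T. Goudon and A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, \emph{Anal. PDE} 12 (2019).
\bibitem{DaPrato} G. Da Prato, Spazi $\mathcal L^{(p,\theta)}(\Omega,\delta)$ e loro propriet\`a, \emph{Ann. Mat. Pura Appl.} 69 (1965).
\bibitem{DDH} A. Debussche, S. de Moor and M. Hofmanov\'a, A regularity result for quasilinear stochastic partial differential equations of parabolic type, \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, Optimal $L^p$--$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007).
\bibitem{DJZ} G. Dhariwal, A. J\"ungel and N. Zamponi, Global martingale solutions for a stochastic population cross-diffusion system, \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem{EI} S. D. Eidel'man and S. D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, \emph{Trans. Moscow Math. Soc.} 23 (1970).
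\bibitem{FMT} K. Fellner, J. Morgan and B. Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020).
\bibitem{Giaquinta} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HNP} L. T. Hoang, T. V. Nguyen and T. V. Phan, Gradient estimates and global existence of smooth solutions to a cross-diffusion system, \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{Huber} F. Huber, Fluctuation correction and global solutions for the stochastic Shigesada--Kawasaki--Teramoto system via entropy-based regularization, arXiv:2501.17953.
\bibitem{Kanel} Ya. I. Kanel', Solvability in the large of a system of reaction-diffusion equations with the balance condition, \emph{Differential Equations} 26 (1990).
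\bibitem{Krylov} N. V. Krylov, Maximum principle for SPDEs and its applications, in \emph{Stochastic Differential Equations: Theory and Applications}, World Scientific, 2007.
\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981).
\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Math. USSR-Izv.} 16 (1981).
\bibitem{KN} C. Kuehn and A. Neam\c{t}u, Pathwise mild solutions for quasilinear stochastic partial differential equations, \emph{J. Differential Equations} 269 (2020); arXiv:1802.10016.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.
\bibitem{LV} M. Leocata and J. Vovelle, Global solutions to quadratic systems of stochastic reaction-diffusion equations in space-dimension two, arXiv:2404.05360.
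\bibitem{Lieberman} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{LNW} Y. Lou, W.-M. Ni and Y. Wu, On the global existence of a cross-diffusion system, \emph{Discrete Contin. Dyn. Syst.} 4 (1998).
\bibitem{MS} D. Milesis and M. Salins, Global in time solutions to stochastic reaction-diffusion systems with superlinear reactions satisfying a triangular control of mass, arXiv:2604.06645.
\bibitem{Pierre} M. Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, \emph{Milan J. Math.} 78 (2010).
\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, \emph{SIAM Rev.} 42 (2000).
\bibitem{SKT} N. Shigesada, K. Kawasaki and E. Teramoto, Spatial segregation of interacting species, \emph{J. Theoret. Biol.} 79 (1979).
\end{thebibliography}

\end{document}
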